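# Invariant powers of the sub-Laplacian on quaternionic contact manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which conformally invariant powers of the sub-Laplacian on the quaternionic contact sphere have curved analogues. All of them do on integrable quaternionic contact manifolds, in particular in every dimension at least eleven. On general quaternionic contact manifolds of dimension seven, the $k$-th power does if and only if $k$ is even or $k\le5$. We answer the same question for the longest operator attached to each finite-dimensional representation. We also prove that the total $Q$-curvature of a closed integrable quaternionic contact manifold is zero.

## 1. Introduction and main results

The boundaries of the real, complex and quaternionic hyperbolic spaces are the flat models of conformal, CR and quaternionic contact geometry. Each carries equivariant differential operators whose leading parts are the powers of the Laplacian or sub-Laplacian. A basic problem is to decide which of them extend to curved manifolds.

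In conformal geometry the answer is complete. All powers extend in odd dimensions, and in even dimensions exactly those whose order does not exceed the dimension [GJMS92, Gra92, GH04]. The question for the longest operators of other representations was raised in [ES97]. For CR geometry, see [GG05, Mar19].

Much less has been known for a quaternionic contact (qc) manifold of dimension $4n+3$. The first power is the qc Yamabe operator [IMV14]. Powers of order at most $4n+6$ can be obtained from the Fefferman space of [Biq00, Alt10], by the method used for CR manifolds in [GG05]. That method stops at this order. To our knowledge, neither existence nor non-existence has been proved for any higher order. In this article we solve the problem for all orders and all dimensions.

The following notation is used throughout. Fix $n\ge1$ and put $N:=4n+6$. Let $V:=\mathbb H^{n+2}$ be a right quaternionic vector space with a Hermitian form $\langle\,,\rangle$ of signature $(n+1,1)$, and write $(\,,):=\operatorname{Re}\langle\,,\rangle$. Put $G:=\mathrm{Sp}(n+1,1)/\{\pm1\}$, with Lie algebra $\mathfrak g$. Let $P$ be the stabilizer of a null line $e\mathbb H$, and let $S:=G/P$ be the sphere. Representations are complexified whenever highest weights are used.

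### 1.1. Quaternionic contact structures

There is a grading $\mathfrak g=\mathfrak g_{-2}\oplus\dots\oplus\mathfrak g_2$ with $\mathfrak g_0=\mathbb H\oplus\mathfrak{sp}(n)$ and $\mathfrak p=\mathfrak g_0\oplus\mathfrak p_+$, where $\mathfrak p_+=\mathfrak g_1\oplus\mathfrak g_2$. Write $P=G_0P_+$ accordingly. The negative part $\mathfrak g_-$ is the quaternionic Heisenberg algebra, and $G_0$ is its group of graded automorphisms.

A *qc structure* on a smooth manifold $M$ is a distribution $D$ such that $D\oplus TM/D$, with its Levi bracket, is isomorphic to $\mathfrak g_-$ at each point. These isomorphisms are the *adapted frames*, and they form a principal $G_0$-bundle. When $n=1$ this is an open condition on $D$, and $D$ is called *integrable* if its vertical torsion vanishes [Duc06]. When $n\ge2$, every qc structure is called integrable.

A qc structure determines a regular normal Cartan geometry $(\mathcal G,\omega)$ of type $(G,P)$ [ČS09, Section 4.3.3]. It is torsion-free in the integrable case [Alt10, Section 2].

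Locally, $V$ defines the tractor bundle $T$, with its Hermitian form, its connection $\nabla^0$, and a null line $\ell\subset T$. These are defined up to the action of $\pm1$, which affects none of our constructions. In particular,
$$\mathcal C:=(\ell\setminus0)/\{\pm1\}$$
is a globally defined principal $\mathbb H^\times/\{\pm1\}$-bundle over $M$.

Let $X$ be the tautological section of $T$ over $\mathcal C$. Since $\omega$ is a Cartan connection, $\nabla^0X$ identifies $T\mathcal C$ with the real hyperplane $X^\perp$. It also identifies $D$ with $\ell^\perp/\ell$.

Denote by $\mathcal E[h]$ the line bundle whose sections are the functions on $\mathcal C$ of *degree* $h$, meaning that $f(Xq)=|q|^hf(X)$ for $q\in\mathbb H^\times$. Then $\mathcal E[-N]$ is the bundle of volume densities. For a vector bundle $W$, put $W[h]:=W\otimes\mathcal E[h]$.

### 1.2. Operators on the sphere

Let $F$ be an irreducible finite-dimensional representation of $G$. Denote by $\mathcal F$ the associated tractor bundle, and by $\mathcal H_i(F)$ the bundle associated with $H_i(\mathfrak p_+,F)$. These are the terms of the Bernstein–Gelfand–Gelfand (BGG) sequence of $F$. Write $\mathcal H_{\rm top}:=\mathcal H_{4n+3}$.

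The following fact is well known, and its proof is recalled in Section 2.3.

**Proposition 1.1.** *Let $k\ge1$. Up to scalars, there are unique nonzero $G$-equivariant differential operators*
$$\mathcal P^0_k:\mathcal E[k-\tfrac N2]\to\mathcal E[-k-\tfrac N2],\qquad \mathcal L^0_F:\mathcal H_0(F)\to\mathcal H_{\rm top}(F)$$
*on $S$.*

We call $\mathcal P_k^0$ the *$k$-th invariant power of the sub-Laplacian*, and $\mathcal L_F^0$ the *longest operator* of $F$. Let $F_j$ have highest weight $(j,j,0,\dots,0)$. Then $\mathcal H_0(F_j)=\mathcal E[2j]$, and up to a scalar
$$\mathcal L^0_{F_j}=\mathcal P^0_{N/2+2j}.\tag{1}$$

**Definition 1.2.** A *natural operator* on a class of qc manifolds assigns to each member a linear differential operator, subject to two conditions:

- it is compatible with isomorphisms between open subsets;
- in local coordinates and an adapted frame, its coefficients are smooth functions of a finite jet of the frame.

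A *curved analogue* of an operator on $S$ is a natural operator whose value on $S$ is a nonzero multiple of it.

The normal Cartan connection depends smoothly on a finite jet of the structure. Hence so does every operator given by a universal differential expression in it.

### 1.3. Ambient connections

Objects on $M\times\mathbb R$ and on $\widetilde{\mathcal C}:=\mathcal C\times\mathbb R$ are understood as formal power series in the coordinate $\rho$ of $\mathbb R$.

**Definition 1.3.** An *ambient connection* is a pair $(\nabla,\mathbf X)$ over $M\times\mathbb R$ such that:

- $\nabla$ is a quaternionic Hermitian connection on $T$ which restricts to $\nabla^0$ at $\rho=0$;
- $\mathbf X:\ell\to T$ is an $\mathbb H$-linear map which is the inclusion at $\rho=0$;
- viewing $\mathbf X$ as a section of $T$ over $\widetilde{\mathcal C}$, the function $r:=\langle\mathbf X,\mathbf X\rangle$ vanishes to exactly first order at $\rho=0$;
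- the curvature $R$ of $\nabla$ satisfies $R\mathbf X=0$.

Two such pairs are *equivalent* if they differ by a formal diffeomorphism and isomorphisms of $\ell$ and $T$, all equal to the identity at $\rho=0$.

Put $\theta:=\nabla\mathbf X$. Since $dr=2(\mathbf X,\theta)$ does not vanish at $\rho=0$, the map $\theta:T\widetilde{\mathcal C}\to T$ is an isomorphism. Since $d^\nabla\theta=R\mathbf X=0$, it identifies $\nabla$ with the Levi-Civita connection of the hyperkähler metric
$$\tilde g:=(\theta,\theta).$$
Each $q\in\mathbb H^\times$ acts as a homothety of factor $|q|^2$. Denote the Laplacian of $\tilde g$ by $\Delta$.

Choose an $\mathbb H$-linear bundle map $y:\ell\to T$ with $(X,yX)>0$. It exists globally, because this condition is convex.

**Proposition 1.4.** *Let $M$ be integrable. There is a unique ambient connection of the form*
$$\mathbf X=X+\rho\,yX,\qquad \nabla=\nabla^0+\sum_{m\ge1}\rho^mA_m,\qquad A_m\in\Omega^1(M,\mathfrak{sp}(T)).\tag{2}$$
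*Each $A_m$ is a universal smooth function of finite jets of $\nabla^0$ and $y$. Every ambient connection is equivalent to this one.*

This is a formal counterpart of the quaternionic Kähler fillings that Biquard [Biq00] and Duchemin [Duc06] constructed for real analytic structures by twistor methods. We need the dependence on finite jets, so we give a direct proof in Section 2.2.

### 1.4. Curved analogues and $Q$-curvature

**Theorem 1.5.** *Let $k\ge1$, and let $F$ be as above.*

(a) *On integrable qc manifolds of dimension $4n+3$, both $\mathcal P_k^0$ and $\mathcal L_F^0$ have curved analogues. A formally self-adjoint curved analogue of $\mathcal P_k^0$ is*
$$\mathcal P_ku:=(\Delta^k\tilde u)|_{\rho=0},\tag{3}$$
*where $\tilde u$ is any extension of $u$ of degree $k-N/2$.*

(b) *On the class of all qc manifolds of dimension seven, $\mathcal P_k^0$ has a curved analogue if and only if $k$ is even or $k\le5$.*

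(c) *On the class of all qc manifolds of dimension seven, $\mathcal L_F^0$ has a curved analogue if and only if $F$ is trivial.*

For a positive section $\sigma$ of $\mathcal E[1]$, take an extension $\tilde\sigma$ of degree one. Following [FH03], define the *$Q$-curvature*
$$Q_\sigma:=(\Delta^{N/2}\log\tilde\sigma)|_{\rho=0}\in\Gamma(\mathcal E[-N]).$$

**Theorem 1.6.** *Let $M$ be integrable. Then $Q_\sigma$ is independent of the extension, and $Q_{e^\Upsilon\sigma}=Q_\sigma+\mathcal P_{N/2}\Upsilon$. If $M$ is closed, then $\int_MQ_\sigma=0$.*

The operators (3) come from applying the construction of [GJMS92] to a metric that is determined to infinite order. Marugame [Mar19] used this strategy for three-dimensional CR manifolds, and he proved the CR counterpart of Theorem 1.6 in [Mar18]. The remaining assertions are proved by translation, that is, by tensoring with finite-dimensional representations. For existence, this is the curved translation principle of [ER87]. For non-existence, translation reduces the problem to a statement about the de Rham complex.

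## 2. Ambient connections and translations

This section contains the proofs of Propositions 1.4 and 1.1, together with two lemmas about operators on the sphere.

### 2.1. Curvature tensors

**Lemma 2.1.** *If $M$ is integrable, the curvature of $\nabla^0$ annihilates $\ell$.*

*Proof.* We use the following result [Čap05, Corollary 3.2]. Suppose that a regular normal parabolic geometry is torsion-free, and that $\mathbb E\subset\ker\partial^*$ is a $P$-submodule. If the harmonic curvature takes values in $\mathbb E\cap\ker\square$, then the whole curvature takes values in $\mathbb E$. Here $\partial^*$ and $\square$ are Kostant's codifferential and Laplacian.

In our case the harmonic curvature lies in the component of homogeneity two. This component is contained in $\Lambda^2\mathfrak g_{-1}^*\otimes\mathfrak g_0$, and by Kostant's theorem it has $\mathfrak{sp}(n)$-type $S^4\mathbb C^{2n}$; see [ČS09, Section 4.3.3] and [Alt11]. That type does not occur in $\Lambda^2\mathfrak g_{-1}^*\otimes\mathbb H$. So the component lies in $\Lambda^2\mathfrak g_{-1}^*\otimes\mathfrak{sp}(n)$, and we may take $\mathbb E:=\{\phi\in\ker\partial^*:\phi(\cdot,\cdot)e=0\}$. ∎

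For a real subspace $U\subset V$, put
$$\mathcal K(U):=\{R\in\Lambda^2U^*\otimes\mathfrak g:\ R(a,b)c+R(b,c)a+R(c,a)b=0\ \text{ for }a,b,c\in U\}.$$
We identify $\mathfrak g$ with a subspace of $\Lambda^2V^*$ by means of $(\,,)$.

**Lemma 2.2.** *Let $U\subset V$ be a real hyperplane, possibly degenerate. The restriction $j:\mathfrak g\to\Lambda^2U^*$ is injective, $\mathcal K(V)\subset S^2\mathfrak g$, and the restriction $\mathcal K(V)\to\mathcal K(U)$ is bijective.*

*Proof.* A two-form vanishing on $U$ has rank at most two. The real rank of an element of $\mathfrak g$ is divisible by four. Hence $j$ is injective. The Bianchi identity implies pair symmetry, so $\mathcal K(V)\subset S^2\mathfrak g$. It follows that $\mathcal K(V)\to\mathcal K(U)$ is injective.

Let $R'\in\mathcal K(U)$. Then $(1\otimes j)R'$ satisfies the Bianchi identity on $U$, so it is symmetric and lies in $S^2j(\mathfrak g)$. Therefore $R'=(j\otimes1)R$ for some $R\in S^2\mathfrak g$. The cyclic sum of $R$ is a four-form on $V$ which vanishes whenever three arguments lie in $U$. As $U$ is a hyperplane, this four-form is zero. ∎

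### 2.2. Construction of the ambient connection

We now prove Proposition 1.4. The method is to solve an evolution equation, in the manner of [AJS88].

Work in a local frame of $T$. By Lemma 2.2 we may fix linear maps
$$\mathrm{Ext}_U:\Lambda^2U^*\otimes\mathfrak g\to\mathcal K(V),$$
depending smoothly on the hyperplane $U$, which are left inverse to restriction.

For any pair of the form (2), write $A:=\sum\rho^mA_m$ and $Y:=yX=\theta(\partial_\rho)$. Its curvature is
$$R=R'+d\rho\wedge\partial_\rho A,$$
where $R'$ is the curvature along the level sets of $\rho$. Using $\theta$, view $R'$ as an element of $\Lambda^2U^*\otimes\mathfrak g$, with $U:=\theta(T\mathcal C)$. Put $\widehat R:=\mathrm{Ext}_U(R')$.

*Uniqueness.* If $R\mathbf X=0$, then differentiation gives $R\wedge\theta=0$. Thus $R\in\mathcal K(V)$, so $R=\widehat R$, and
$$\partial_\rho A=\widehat R(Y,\theta(\cdot))\quad\text{on }T\mathcal C.\tag{4}$$
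This determines $A_m$ from $A_1,\dots,A_{m-1}$, with the asserted dependence on jets.

*Existence.* Suppose that $A=\rho A_1+\dots+\rho^{m-1}A_{m-1}$ has been chosen so that
$$R'\mathbf X=O(\rho^m),\qquad\text{and (4) holds modulo }\rho^{m-1}.\tag{5}$$
For $m=1$, this is Lemma 2.1.

Differentiating along the level sets gives $R'\wedge\theta=O(\rho^m)$. The spaces $\mathcal K(U)$ have constant dimension, so they are the kernels of a bundle map of constant rank. Hence $R'$ lies in $\mathcal K(U)$ modulo $\rho^m$. By Lemma 2.2,
$$\widehat R|_U=R'+O(\rho^m),\qquad \widehat R\mathbf X=O(\rho^m).\tag{6}$$
The second relation uses the injectivity of $j$. The first characterizes $\widehat R\in\mathcal K(V)$ modulo $\rho^m$, independently of the frame and of $\mathrm{Ext}$.

We claim that the one-form $\widehat R(Y,\theta(\cdot))$ descends to $M$ modulo $\rho^m$. Vertical vectors are mapped by $\theta$ into $\mathbf X\mathbb H$, so the form is horizontal by (6) and pair symmetry. The action of $q\in\mathbb H^\times$ replaces $\theta$ and $Y$ by $\theta q$ and $Yq$. It replaces $\widehat R$ by $|q|^{-2}\widehat R$, because $\widehat R(aq,bq)=|q|^2\widehat R(a,b)$. So the form is also invariant, and the claim follows.

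Define $mA_m$ to be its coefficient of $\rho^{m-1}$, and add $\rho^mA_m$ to $A$. This changes $R'$, $\theta$ and $\widehat R$ only by $O(\rho^m)$. Now (4) holds modulo $\rho^m$, so $R=\widehat R+O(\rho^m)$. Consequently $\beta:=R\mathbf X$ satisfies
$$\beta=O(\rho^m),\qquad d^\nabla\beta=R\wedge\theta=O(\rho^m).$$

Write $\beta=R'\mathbf X+d\rho\wedge\gamma$. The $d\rho$-component of $d^\nabla\beta$ is $\partial_\rho(R'\mathbf X)$ minus a tangential derivative of $\gamma$, and $\gamma=O(\rho^m)$. Hence $\partial_\rho(R'\mathbf X)=O(\rho^m)$, which gives $R'\mathbf X=O(\rho^{m+1})$. This proves (5) for $m+1$. The resulting series satisfies $R\mathbf X=0$.

*Equivalence.* Let $(\nabla,\mathbf X)$ be any ambient connection. Consider the geodesics of $\tilde g$ which start at the points $X\in\mathcal C$ with velocity $\theta^{-1}(yX)$. They are transverse to $\mathcal C$, since $dr$ takes the value $2(X,yX)\neq0$ on this velocity. They are permuted by $\mathbb H^\times$.

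Use them to define a new equivariant product structure on $\widetilde{\mathcal C}$, and trivialize $T$ by parallel transport along their projections to $M\times\mathbb R$. Then $\nabla_{\partial_\rho}=\partial_\rho$. Moreover $\partial_\rho\mathbf X=\theta(\partial_\rho)$ is parallel along each geodesic, so $\mathbf X=X+\rho\,yX$. The pair now has the form (2). ∎

### 2.3. Translations on the sphere

For a homogeneous bundle $\mathcal U$ on $S$ with fibre $U$, put
$$\mathbf M(\mathcal U):=\mathrm U(\mathfrak g)\otimes_{\mathrm U(\mathfrak p)}U^*.$$
Equivariant differential operators $\mathcal U\to\mathcal U'$ correspond to homomorphisms $\mathbf M(\mathcal U')\to\mathbf M(\mathcal U)$. We have $\mathbf M(\mathcal U\otimes\mathcal F)=\mathbf M(\mathcal U)\otimes F^*$. The highest weight of $\mathbf M(\mathcal E[h])$ is $(h/2,h/2,0,\dots,0)$.

Write $\mathbf M_i(F):=\mathbf M(\mathcal H_i(F))$ and $\mathbf M_i:=\mathbf M_i(\mathbb C)$. Let $\Psi_F$ be the functor of tensoring with $F^*$ and projecting to the generalized infinitesimal character of $F^*$. It is an equivalence between the blocks of category $\mathcal O$ containing $\mathbb C$ and $F^*$ [Hum08, Chapter 7], and
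$$\Psi_F\mathbf M_i\cong\mathbf M_i(F).\tag{7}$$

*Proof of Proposition 1.1.* Between two generalized Verma modules induced from characters, the homomorphisms form a space of dimension at most one, and the nonzero ones are injective [Lep76]. A nonzero operator $\mathcal P_k^0$ is given by (3) for the flat metric on $V$; see Section 3.1. The assertion for $\mathcal L_F^0$ follows from the case $k=N/2$ by (7). ∎

We recall from [ČSS01, CD01] the natural differential splitting operators
$$\Sigma_F:\mathcal H_0(F)\to\mathcal F,\qquad \Sigma^1_F:\mathcal H_1(F)\to T^*M\otimes\mathcal F.$$
If $\Pi:\mathcal F\to\mathcal H_0(F)$ is the projection, then $\Pi\Sigma_F=1$. On $S$ we identify sections of $\mathcal F$ with $F$-valued functions, so that the tractor connection is $d$. There we have
$$\Sigma_F\Pi f=f\quad(f\in F),\qquad d\circ\Sigma_F=\Sigma_F^1\circ D_0,\tag{8}$$
where $D_0$ is the first BGG operator.

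The formal transpose $\Sigma_{F^*}^t$ maps $\mathcal F[-N]$ to $\mathcal H_{\rm top}(F)$. It is left inverse to the inclusion of the latter bundle.

**Lemma 2.3.** *On $S$, the operator $\Sigma_{F^*}^t\circ(\mathcal P^0_{N/2}\otimes1_F)\circ\Sigma_F$ is a nonzero multiple of $\mathcal L_F^0$. In particular, $\mathcal L_F^0\Pi f=0$ for all $f\in F$.*

*Proof.* The operator $\Sigma_F$ corresponds to a surjection $\mathbf M_0\otimes F^*\to\mathbf M_0(F)$. By (7), this restricts to an isomorphism on $\Psi_F\mathbf M_0$. Similarly, $\Sigma_{F^*}^t$ corresponds to an injection $\mathbf M_{\rm top}(F)\to\mathbf M_{\rm top}\otimes F^*$ with image $\Psi_F\mathbf M_{\rm top}$.

The composite is therefore identified with the image under $\Psi_F$ of a nonzero homomorphism, so it is nonzero. The last assertion follows from (8) and $\mathcal P^0_{N/2}1=0$. ∎

**Lemma 2.4.** *Let $n=1$. Every equivariant differential operator $\mathcal H_1(F)\to\mathcal H_7(F)$ on $S$ is zero.*

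*Proof.* By (7), we may assume that $F$ is trivial. Then $\mathcal H_1=D^*$ and $\mathcal H_6=D[-10]$. Taking formal transposes, it suffices to show that $\operatorname{Hom}(\mathbf M_6,\mathbf M_0)=0$.

Label a highest weight module by its highest weight plus $(3,2,1)$. The labels of the simple $\mathfrak p$-finite modules in this block are the signed permutations $(a,b,c)$ of $(3,2,1)$ with $a>b$ and $c>0$. The labels of $\mathbf M_0$, $\mathbf M_6$ and $\mathbf M_7$ are
$$(3,2,1),\qquad(-1,-3,2),\qquad(-2,-3,1).$$

Grade $\mathrm U(\mathfrak g_-)$ by giving $\mathfrak g_{-i}$ degree $i$, and let $h_j$ be the dimension of its part of degree $j$. The sequence $h_j$ is positive, nondecreasing and of polynomial growth. In degree $j$, the three modules have dimensions $h_j$, $4h_j$ and $h_j$.

A composition factor of the maximal submodule of $\mathbf M_6$ has $a+b<-4$. It is therefore the simple quotient of $\mathbf M_7$. Each such factor contributes a $[\mathfrak g_0,\mathfrak g_0]$-invariant vector in degree one. That part of $\mathbf M_6$ is $\mathbb C^4\otimes\mathbb C^4$ as a representation of $\mathfrak{so}(4)$, so there is at most one such factor. Hence the simple quotient of $\mathbf M_6$ has dimension at least $4h_j-h_{j-1}\ge3h_j$ in degree $j$.

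A nonzero homomorphism $\mathbf M_6\to\mathbf M_0$ raises degrees by $9$. It would give $h_{j+9}\ge3h_j$ for all $j$, contradicting polynomial growth. ∎

## 3. Proofs of the main theorems

In Sections 3.1–3.3, $M$ is integrable. In Sections 3.4 and 3.5, $n=1$ and integrability is not assumed.

### 3.1. The ambient Laplacian

Let $E$ be the generator of dilations on $\widetilde{\mathcal C}$. Since $\theta(E)=\mathbf X$, we have $\nabla E=1$, $\tilde g(E,E)=r$ and $\operatorname{grad}r=2E$. As $\dim\widetilde{\mathcal C}=N+2$, every function $a$ of degree $w$ satisfies
$$\Delta(r^ja)=r^j\Delta a+2j(2j+2w+N)\,r^{j-1}a.\tag{9}$$
Iterating the case $j=1$ gives
$$\Delta^k(ra)=r\Delta^ka+2k(2w+N+4-2k)\,\Delta^{k-1}a.$$

Two extensions of a section of $\mathcal E[k-N/2]$ differ by $ra$ with $w=k-N/2-2$. For this $w$ the last coefficient is zero. Thus (3) is independent of the extension. By Proposition 1.4, it is independent of $y$ and defines a natural operator.

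To find its principal symbol, take $\tilde u$ independent of $\rho$. A covector $\xi\in T^*M$ pulls back to $(v,\theta(\cdot))$ with $v\in\ell^\perp$. The number $(v,v)$ is the squared norm of the class of $v$ in $\ell^\perp/\ell$, that is, of $\xi|_D$. So $\mathcal P_k$ has the same principal symbol as the $k$-th power of a sub-Laplacian. In particular it is nonzero on $S$, and it is a curved analogue of $\mathcal P_k^0$.

The ambient connection induces a connection on $\mathcal F$ over $M\times\mathbb R$. Formula (9) holds unchanged for the Laplacian coupled to its pullback. Thus (3) also defines a natural operator $\mathcal P^{\mathcal F}_{N/2}:\mathcal F\to\mathcal F[-N]$.

On $S$ the ambient connection is flat, so this operator is $\mathcal P_{N/2}\otimes1_F$. By Lemma 2.3,
$$\mathcal L_F:=\Sigma_{F^*}^t\circ\mathcal P^{\mathcal F}_{N/2}\circ\Sigma_F$$
is a curved analogue of $\mathcal L_F^0$.

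### 3.2. Residues and self-adjointness

We use a formal version of the Green's formula argument of [GZ03, FG02]. From now on we allow Laurent series in $\rho$ with finitely many negative terms.

Let $\iota$ denote contraction with the four generators of the $\mathbb H^\times$-action. If $\varphi$ has degree $-N-2$, then $\varphi\,\iota\,\mathrm{vol}_{\tilde g}$ descends to a form of top degree on $M\times\mathbb R$. If $\varphi$ has compact support over $M$, let $\operatorname{Res}\varphi$ be the integral over $M$ of the coefficient of $d\rho/\rho$ in this form.

With a suitable normalization of the identification of $\mathcal E[-N]$ with volume densities,
$$\operatorname{Res}(a/r)=\int_Ma|_{\rho=0}\tag{10}$$
for power series $a$ of degree $-N$. Exact Laurent forms have zero residue. Since $\mathbb H^\times$ is unimodular, $\iota$ commutes with $d$ on invariant forms. Hence
$$\operatorname{Res}(\operatorname{div}Z)=0\tag{11}$$
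for every vector field $Z$, compactly supported over $M$, whose contraction with $\mathrm{vol}_{\tilde g}$ is invariant.

Let $u$ be a compactly supported section of $\mathcal E[k-N/2]$. For $w=k-N/2-2j$, the coefficient in (9) is $4j(k-j)$, which is nonzero for $0<j<k$. We may therefore correct $\tilde u$ successively so that $\Delta\tilde u=r^{k-1}a$. Applying (9) again, now with $w=-k-N/2$, gives
$$\mathcal P_ku=c_k\,a|_{\rho=0},\qquad c_k:=\prod_{j=1}^{k-1}4j(j-k)\ne0.\tag{12}$$

For a second section $v$, arrange likewise that $\Delta\tilde v=r^{k-1}b$. Since $\tilde u$ and $\tilde v$ have the same degree,
$$\operatorname{div}\big(r^{-k}(\tilde v\operatorname{grad}\tilde u-\tilde u\operatorname{grad}\tilde v)\big)=(\tilde va-\tilde ub)/r.$$
By (10)–(12), $\int_Mv\,\mathcal P_ku=\int_Mu\,\mathcal P_kv$. This completes the proof of Theorem 1.5 (a).

### 3.3. The total $Q$-curvature

We prove Theorem 1.6. Put $k=N/2=2n+3$. The logarithm of a ratio of two functions of degree one has degree zero. So the first two assertions follow from (3).

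As above, multiplying $\tilde\sigma$ successively by factors $\exp(r^ja_j)$, we may assume that $\Delta\log\tilde\sigma=r^{k-1}a$. Then $Q_\sigma=c_k\,a|_{\rho=0}$. Since $E\log\tilde\sigma=1$,
$$\operatorname{div}(r^{-k}\operatorname{grad}\log\tilde\sigma)=a/r-2k\,r^{-k-1}.$$
Therefore
$$\int_MQ_\sigma=2kc_k\operatorname{Res}(r^{-2n-4}).\tag{13}$$

The $\mathbb H$-valued form $\alpha:=r^{-1}\langle\mathbf X,\theta\rangle$ is a principal connection on $\widetilde{\mathcal C}\to M\times\mathbb R$, with Laurent coefficients. Write $\theta=\mathbf X\alpha+\theta^\perp$. Using $d^\nabla\theta=0$ and $dr=r(\alpha+\bar\alpha)$, we find that its curvature is
$$\Phi:=d\alpha+\alpha\wedge\alpha=r^{-1}\langle\theta^\perp\wedge\theta^\perp\rangle.$$

Put $\Omega:=\operatorname{Re}(\Phi\wedge\Phi)$. We claim that
$$\Omega^{n+1}=c\,r^{-2n-4}\,\iota\,\mathrm{vol}_{\tilde g}\tag{14}$$
for a constant $c\ne0$. In the coframe $\theta$, both sides are rational functions of $\mathbf X\in V$. So it suffices to check (14) for vectors with $r<0$.

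For such a vector, $r^2\Omega$ is a fixed nonzero multiple of the fundamental four-form of the positive definite space $(\mathbf X\mathbb H)^\perp$. Its top power is a fixed nonzero multiple of the volume form of that space [Kra66]. The form $\iota\,\mathrm{vol}_{\tilde g}$ is $\pm r^2$ times the same volume form. This proves (14).

Now choose a smooth principal connection $\alpha_0$ on $\mathcal C\to M$, and pull it back to $\widetilde{\mathcal C}$. Its characteristic form $\Omega_0^{n+1}$ vanishes, because $4n+4>\dim M$. The Chern–Weil transgression between $\alpha_0$ and $\alpha$ is polynomial in the two connection forms and their derivatives. Thus $\Omega^{n+1}$ is the differential of a Laurent form on $M\times\mathbb R$, and its residue is zero. By (13) and (14), $\int_MQ_\sigma=0$. ∎

### 3.4. Existence in dimension seven

Here $N=10$. The tensor $(\nabla^0X,\nabla^0X)$ on $\mathcal C$ has degree two, and its kernel is spanned by the generator of dilations. It makes $\mathcal C$ the metric bundle of a conformal structure of signature $(7,3)$ on the Fefferman space $\mathcal C/\mathbb R_+$. This requires no integrability. Sections of $\mathcal E[h]$ are the $\mathrm{SO}(3)$-invariant conformal densities of weight $h$.

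For $k\le5$, the conformal operator of order $2k$ from [GJMS92] preserves invariant densities. By the symbol computation of Section 3.1, its restriction is a curved analogue of $\mathcal P_k^0$.

For even $k$ we prove a stronger assertion, which is suited to induction.

**Proposition 3.1.** *Let $k\ge2$ be even. There is an operator*
$$\mathcal P_k^W:W[k-5]\to W[-k-5],$$
*natural in the qc manifold and in the vector bundle with connection $W$, which equals $\mathcal P_k^0\otimes1$ when $W$ is a trivial flat bundle on $S$.*

*Proof.* In conformal dimension different from four, the Paneitz operator is a nonzero multiple of the tractor expression $D^A\square D_A$. This expression remains conformally invariant when coupled to any connection [GP03, Section 2]. Applying it on the Fefferman space proves the case $k=2$.

For the inductive step we use the curved Casimir operator of [ČSo07], coupled to $W$. View sections of $\mathcal U\otimes W$ as equivariant $U$-valued sections of the pullback of $W$ to $\mathcal G$. For $A\in\mathfrak g$, let $\nabla_A$ be the derivative along $\omega^{-1}(A)$. For dual bases $A_i$, $A^i$ of $\mathfrak g$, put
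$$C:=\sum_i\nabla_{A_i}\nabla_{A^i}.$$
This operator is natural, and it preserves the subbundles defined by $P$-submodules of $U$.

For $A\in\mathfrak p$, the operator $\nabla_A$ acts on equivariant sections as $-A$. Moreover $[\nabla_A,\nabla_{A'}]=\nabla_{[A,A']}$ for all $A'\in\mathfrak g$, since the curvatures of $\omega$ and $W$ are horizontal. Only these relations are needed to compute the Casimir eigenvalue in the flat case. Hence, for irreducible $U$, the operator $C$ is the scalar by which the Casimir element acts on $\mathbf M(\mathcal U)$. Suitably normalized, this scalar is $|\lambda|^2-14$, where $\lambda$ is the label used in Lemma 2.4.

Let $\mathcal F_1$ be the tractor bundle of the self-dual $14$-dimensional representation $F_1$. The $\mathfrak g_0$-constituents of $F_1^*$ have highest weights
$$(1,1,0),\quad(1,0,1),\quad(1,-1,0),\quad(0,0,0),\quad(0,-1,1),\quad(-1,-1,0).$$
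Adding $(\frac{k+1}2,\frac{k-1}2,1)$ gives the labels of the six composition factors of $\mathcal F_1[k-5]$. The first factor is the quotient $\mathcal E[k-3]$. If $\beta_0,\dots,\beta_5$ are the corresponding eigenvalues, then
$$(\beta_0-\beta_j)_{j=1}^5=(k-3,\ 2k-2,\ 2k+2,\ 3k-3,\ 4k).$$
None of these vanishes, since $k\ge2$ is even.

It follows that
$$\prod_{j=1}^5\frac{C-\beta_j}{\beta_0-\beta_j}$$
annihilates sections of the kernel of $\mathcal F_1\otimes W[k-5]\to W[k-3]$, and induces the identity on the quotient. So it defines a natural splitting
$$J^W:W[k-3]\to\mathcal F_1\otimes W[k-5].$$
Put
$$\mathcal P_{k+2}^W:=(J^{W^*})^t\circ\mathcal P_k^{\mathcal F_1\otimes W}\circ J^W:\ W[k-3]\to W[-k-7].$$

It remains to show that this is nonzero on $S$ when $W$ is the trivial line bundle. It corresponds to the composite
$$\mathbf M(\mathcal E[-k-7])\to\mathbf M(\mathcal E[-k-5])\otimes F_1^*\to\mathbf M(\mathcal E[k-5])\otimes F_1^*\to\mathbf M(\mathcal E[k-3]).$$
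The first map is injective, because $J^t$ has a right inverse. The second is injective by [Lep76]. The third is an isomorphism on the $\beta_0$-eigenspace of the Casimir element.

The first module has label $(-\frac{k+1}2,-\frac{k+3}2,1)$, so the Casimir element acts on it by $\beta_0$. Hence the composite is injective. By Proposition 1.1, a rescaling completes the induction. ∎

This proves the existence assertions in Theorem 1.5 (b) and (c).

### 3.5. Non-existence in dimension seven

Suppose that $\mathcal L$ is a curved analogue of $\mathcal L_F^0$ on all qc manifolds of dimension seven, normalized to equal $\mathcal L_F^0$ on $S$. We study its first variation at the sphere. In conformal field theory, the corresponding object is the stress tensor; compare [KM16].

Let $\omega$ be the Maurer–Cartan form on $G\to S$.

**Lemma 3.2.** *Every Cartan connection $\omega'$ on $G\to S$ that is sufficiently $C^1$-close to $\omega$ determines a qc structure $D'$, together with an identification of $G/P_+$ with its bundle of adapted frames. The construction depends smoothly on the $1$-jet of $\omega'$, and commutes with automorphisms of the principal bundle.*

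*Proof.* Each $g\in G$ identifies a tangent space of $S$ with $\mathfrak g/\mathfrak p$ through $\omega'$. Let $D'$ correspond to the image of $\mathfrak g_{-1}$. The resulting frame of $D'\oplus TS/D'$ depends only on $gP_+$. In these frames the Levi bracket is an equivariant function
$$b:G/P_+\to\operatorname{Hom}(\Lambda^2\mathfrak g_{-1},\mathfrak g_{-2}),$$
which is close to the standard bracket $b_0$.

The stabilizer of $b_0$ in $\mathrm{GL}_4\times\mathrm{GL}_3$ is $G_0$. Its orbit has dimension $25-7=18$, so it is open. The group $G_0$ acts through a compact quotient on both the space of brackets and $\mathfrak{gl}_4\oplus\mathfrak{gl}_3$.

Fix a $G_0$-invariant complement $\mathfrak m$ to $\mathfrak g_0$ in $\mathfrak{gl}_4\oplus\mathfrak{gl}_3$. Then $b=\exp(m)\,b_0$ for a unique small equivariant function $m$ with values in $\mathfrak m$. Correcting the frames by $\exp(m)$ makes them adapted. ∎

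Thus $\mathcal L$ gives operators $\mathcal L^{\omega'}$ between the fixed homogeneous bundles $\mathcal H_0(F)$ and $\mathcal H_7(F)$. For $a\in\Omega^1(S,\mathfrak g)$, define
$$B(a,u):=\frac d{dt}\Big|_{t=0}\mathcal L^{\omega+t\operatorname{Ad}(g^{-1})a}\,u.$$
By Definition 1.2 and Lemma 3.2, $B$ is a $G$-equivariant bilinear differential operator. We extend it complex bilinearly.

For $s\in C^\infty(S,\mathfrak g)$, let $\xi_s$ be the $P$-invariant vector field on $G$ with $\omega(\xi_s)=\operatorname{Ad}(g^{-1})s$. Its flow consists of bundle automorphisms. By the Maurer–Cartan equation, the Lie derivative of $\omega$ along $\xi_s$ is $\operatorname{Ad}(g^{-1})\,ds$. Differentiating the naturality of $\mathcal L$ along this flow gives
$$B(ds,u)+\mathcal L_F^0(\xi_su)=\xi_s(\mathcal L_F^0u).$$

Take $u=\Pi f$ with $f\in F$. As a function on $G$, this section is $g\mapsto g^{-1}f$ modulo $\mathfrak p_+F$. Hence $\xi_s\Pi f=-\Pi(sf)$. Since $\mathcal L_F^0\Pi f=0$ by Lemma 2.3, we obtain
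$$B(ds,\Pi f)=\mathcal L_F^0\,\Pi(sf).\tag{15}$$

Define an equivariant differential operator $K:T^*S\otimes\mathcal F\to\mathcal H_7(F)$ by
$$K(\eta\otimes f):=\sum_iB\big(\eta\otimes A_i,\ \Pi(A^if)\big),\qquad \eta\in\Omega^1(S),\ f\in F.$$
Let $c_F$ be the scalar by which $\sum_iA_iA^i$ acts on $F$. Applying (15) with $s=\varphi A_i$ gives
$$K(d\varphi\otimes f)=c_F\,\mathcal L_F^0\,\Pi(\varphi f)\qquad\text{for all }\varphi\in C^\infty(S).$$
That is, $K\circ d=c_F\,\mathcal L_F^0\circ\Pi$. Composing with $\Sigma_F$ and using (8), we find
$$c_F\,\mathcal L_F^0=(K\circ\Sigma_F^1)\circ D_0.$$

The operator $K\circ\Sigma_F^1$ is an equivariant differential operator from $\mathcal H_1(F)$ to $\mathcal H_7(F)$. It vanishes by Lemma 2.4. Hence $c_F=0$, and $F$ is trivial. This proves Theorem 1.5 (c).

Finally, if $k=5+2j$ with $j\ge1$, then (1) shows that $\mathcal P_k^0$ is the longest operator of the nontrivial representation $F_j$. It therefore has no curved analogue on the class of all qc manifolds of dimension seven. This proves Theorem 1.5 (b). ∎
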